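\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{span}

\title{Random quadratic forms on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian comparison shows that the expected maximum of a Gaussian quadratic form over the unit vectors of a convex cone is at most $2\sqrt\delta$, where $\delta$ is the statistical dimension of the cone.
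This bound is known to be asymptotically sharp for subspaces and for the non-negative orthant.
We prove that it is sharp for every convex cone, up to an absolute additive constant.
On a polyhedral cone, the expected number of local maxima is at most two, and all of them are nearly optimal.
For the orthant, we also determine the limiting distribution of the maximum for Wigner matrices with symmetrically distributed entries, under a tail condition which is necessary and sufficient.
The limit is Gaussian.
It follows from a deterministic estimate for the number of orthants on which a quadratic form takes a positive value.
\end{abstract}

\section{Introduction}

Throughout, a \emph{cone} is a closed convex cone in $\R^n$, and $|\cdot|$ is the Euclidean norm.
For a real symmetric matrix $A$ and a cone $C$, set
\[
 \lambda(A,C)=\max\bigl\{\ip{x}{Ax}:x\in C,\ |x|=1\bigr\},
\]
with $\lambda(A,\{0\})=-\infty$.
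If $C$ is a subspace, then this is the largest eigenvalue of the compression of $A$ to $C$.
For the non-negative orthant, we abbreviate $\lambda^+(A)=\lambda(A,\R^n_+)$.
A \emph{local maximizer of $A$ on $C$} is a local maximizer of $\ip{x}{Ax}$ among the unit vectors of $C$.

Computing $\lambda(A,C)$ is known as cone-constrained principal component analysis~\cite{DMR,MR}.
It is NP-hard even for the orthant, since $\lambda^+(A)\leq0$ says that $-A$ is copositive~\cite{MK}.
This paper studies the value of the problem when $A$ is random.

\paragraph{Gaussian matrices.}
A \emph{GOE matrix} is $W=(G+G^T)/\sqrt2$, where $G$ is a square matrix of independent standard Gaussians.
The \emph{statistical dimension} of $C$ is $\delta(C)=\E|\Pi_Cg|^2$, where $g$ is a standard Gaussian vector and $\Pi_C$ is the nearest-point projection onto $C$; see~\cite{ALMT}.
The Sudakov--Fernique inequality gives
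\begin{equation}\label{eq:upper}
 \E\,\lambda(W,C)\leq2\sqrt{\delta(C)}.
\end{equation}
For a rectangular Gaussian matrix $G$ and two cones $C,D$, Amelunxen and Lotz~\cite{AL} study comparison bounds of the same kind for the \emph{restricted norm}
\[
 \|G\|_{C,D}=\max\bigl\{\ip{y}{Gx}:x\in C,\ y\in D,\ |x|\leq1,\ |y|\leq1\bigr\}.
\]

Montanari and Richard~\cite{MR} used approximate message passing to show that $\lambda^+(W)/\sqrt n\to\sqrt2$.
Since $\delta(\R^n_+)=n/2$, this matches~\eqref{eq:upper}.
Their method exploits the fact that projection onto the orthant acts one coordinate at a time.
For convex minimization problems, duality shows that Gaussian comparison is sharp in great generality; see Stojnic~\cite{Stojnic} and Thrampoulidis--Oymak--Hassibi~\cite{TOH}.
However, maximizing an indefinite form over part of a sphere is not a convex problem.

\begin{question}\label{q:cones}
Is~\eqref{eq:upper} asymptotically sharp for every sequence of cones with $\delta(C)\to\infty$?
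\end{question}

For general subsets of the sphere the comparison bound is not sharp, as the Sherrington--Kirkpatrick model shows.
For cones, we answer Question~\ref{q:cones} affirmatively, with an error that does not grow with the dimension.

\begin{theorem}\label{thm:gauss}
There is an absolute constant $K$ such that the following hold for all non-zero cones $C\subseteq\R^n$ and $D\subseteq\R^m$.
\begin{enumerate}
\item If $W$ is an $n\times n$ GOE matrix, then
\[
 \E\Bigl(\lambda(W,C)-2\sqrt{\delta(C)}\Bigr)^2\leq K.
\]
\item If $C$ is polyhedral and $\mathcal M$ is the set of local maximizers of $W$ on $C$, then
\[
 \E|\mathcal M|\leq2\qquad\text{and}\qquad
 \E\sum_{x\in\mathcal M}\Bigl(\ip{x}{Wx}-2\sqrt{\delta(C)}\Bigr)^2\leq K.
\]
\item If $G$ is an $m\times n$ matrix of independent standard Gaussians, then
\[
 \E\Bigl(\|G\|_{C,D}-\sqrt{\delta(C)}-\sqrt{\delta(D)}\Bigr)^2\leq K.
\]
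\end{enumerate}
\end{theorem}

The proof compares a cone with a subspace of random dimension.
This comparison, Theorem~\ref{thm:transfer}, uses only the symmetries of the distribution of the matrix.
In particular, it applies to every orthogonally invariant ensemble.

\paragraph{The non-negative orthant.}
A \emph{Wigner matrix with entry law $\xi$} is a symmetric matrix $A_n$ whose entries on and above the diagonal are independent.
Those above the diagonal are copies of $\xi$, which has mean $0$ and variance $1$.
Those on the diagonal have a common law with mean $0$ and finite variance.
Neither law depends on $n$.

\begin{question}\label{q:orthant}
For which entry laws does $\lambda^+(A_n)/\sqrt n$ tend to $\sqrt2$, and what are the fluctuations of $\lambda^+(A_n)$?
\end{question}

The closest universality theorem known to us is that of Oymak and Tropp~\cite{OT}.
It concerns the first-order behavior of restricted \emph{minimum} singular values.
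We answer Question~\ref{q:orthant} for all symmetric entry laws.

\begin{theorem}\label{thm:clt}
Let $A_n$ be a Wigner matrix whose entry law $\xi$ has the same distribution as $-\xi$.
If
\begin{equation}\label{eq:tail}
 \lim_{s\to\infty}s^4\,\P(|\xi|\geq s)=0,
\end{equation}
then
\[
 \lambda^+(A_n)-\sqrt{2n}\ \longrightarrow\ \mathcal N(0,1/2)\qquad\text{in distribution}.
\]
If~\eqref{eq:tail} fails, then $\limsup_n\P\bigl(\lambda^+(A_n)>M\sqrt n\bigr)>0$ for every $M>0$.
\end{theorem}

In contrast, the largest eigenvalue of $A_n$ has Tracy--Widom fluctuations of order $n^{-1/6}$ under~\eqref{eq:tail}.
To our knowledge, the limit law in Theorem~\ref{thm:clt} is new even for GOE matrices.

\begin{remark}
The formulations of Questions~\ref{q:cones} and~\ref{q:orthant} are ours; we do not know of a place where either is recorded as a conjecture.
Our answer to the first is complete.
Our answer to the second does not cover asymmetric entry laws.
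\end{remark}

\paragraph{Counting orthants.}
Theorem~\ref{thm:clt} rests on a statement about a single matrix.
For $S\subseteq[n]$, let $A[S]$ be the corresponding principal submatrix.
Write $\lambda_j(A[S])$ for its $j$th largest eigenvalue, with the value $-\infty$ if $j>|S|$.

\begin{theorem}\label{thm:count}
Let $A$ be a real symmetric $n\times n$ matrix and fix $t\in\R$.
For $j\in\{1,2\}$, let $N_j$ be the number of sets $S\subseteq[n]$ with $\lambda_j(A[S])>t$.
Then
\[
 N_1\ \leq\ \#\bigl\{\text{closed orthants }O:\lambda(A,O)>t\bigr\}\ \leq\ 2N_1-N_2.
\]
\end{theorem}

In particular, the number of orthants on which a form fails to be non-negative is within a factor of two of the number of its principal submatrices that fail to be positive semidefinite.
This is an analogue for quadrics of the count of orthants met by a subspace, which underlies Wendel's theorem~\cite{Wendel}.

\paragraph{Outline of the paper.}
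Section~\ref{sec:prelim} collects the facts we need about cones and random matrices.
In Section~\ref{sec:orthant} we prove Theorem~\ref{thm:count} and deduce Theorem~\ref{thm:clt}.
Section~\ref{sec:cones} treats general cones and proves Theorem~\ref{thm:gauss}.
Some remaining problems appear in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

The polar of a cone $C$ is $C^\circ=\{y:\ip{y}{x}\leq0\text{ for all }x\in C\}$.

\begin{defn}
Let $F$ be a face of a polyhedral cone $C$, and put $L=\lin F$.
The \emph{normal cone} of $F$ is $N_F=C^\circ\cap L^\perp$; it spans $L^\perp$.
Let $\beta(F)$ be the standard Gaussian measure of $F$ in $L$, and let $\gamma(F)$ be that of $N_F$ in $L^\perp$.
A zero-dimensional space has measure $1$.
The \emph{intrinsic volumes} of $C$ are
\[
 v_k(C)=\sum_{\dim F=k}\beta(F)\gamma(F),\qquad 0\leq k\leq n.
\]
\end{defn}

\begin{prop}[see McCoy--Tropp~\cite{MT}]\label{prop:volumes}
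The intrinsic volumes extend to all cones, continuously with respect to the Hausdorff distance between sections by the unit sphere.
For each cone $C$ they form a probability distribution on $\{0,\dots,n\}$.
If $V$ has this distribution, then
\[
 \E V=\delta(C)\qquad\text{and}\qquad\Var V\leq2\delta(C).
\]
Moreover, $v_0(C)$ is the standard Gaussian measure of $C^\circ$.
\end{prop}

If $C\neq\{0\}$, then $\delta=\delta(C)>0$ and $|\sqrt V-\sqrt\delta|\leq|V-\delta|/\sqrt\delta$.
Together with Chebyshev's inequality, this gives
\begin{equation}\label{eq:root}
 \E\bigl(\sqrt V-\sqrt\delta\bigr)^2\leq2\qquad\text{and}\qquad v_0(C)\leq2/\delta.
\end{equation}

We next record the case of Theorem~\ref{thm:gauss} in which the cones are subspaces.
It is standard, and we include the short derivation.

\begin{prop}\label{prop:edge}
There is an absolute constant $K_0$ with the following property.
If $k,l\geq1$, $W_k$ is a $k\times k$ GOE matrix, and $G_{l,k}$ is an $l\times k$ matrix of independent standard Gaussians, then
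\[
 \E\bigl(\lambda_1(W_k)-2\sqrt k\bigr)^2\leq K_0\qquad\text{and}\qquad
 \E\bigl(\|G_{l,k}\|-\sqrt k-\sqrt l\bigr)^2\leq K_0.
\]
\end{prop}
\begin{proof}
By the Gaussian Poincar\'e inequality, the variances of $\lambda_1(W_k)$ and $\|G_{l,k}\|$ are at most $2$ and $1$.
Their means are at most $2\sqrt k$ and $\sqrt k+\sqrt l$; see~\cite{DS}.
It remains to bound the means from below, and we may assume $l\geq k$.

We use the tridiagonal and bidiagonal models~\cite{DE}.
The eigenvalues of $W_k$ are distributed as those of a symmetric tridiagonal matrix with centered diagonal and with off-diagonal entries $\chi_{k-1},\dots,\chi_1$.
The singular values of $G_{l,k}$ are distributed as those of a bidiagonal matrix with diagonal $\chi_l,\dots,\chi_{l-k+1}$ and off-diagonal $\chi_{k-1},\dots,\chi_1$.
Here $\chi_a$ is a chi variable with $a$ degrees of freedom, so $\E\chi_a\geq\sqrt{a-1}$.

Set $h=\lfloor\sqrt k\rfloor$, and let $x\in\R^k$ be the unit Perron vector of the path on the first $h$ coordinates.
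Then $x\geq0$ and $\sum_jx_jx_{j+1}=\cos\frac{\pi}{h+1}$.
Evaluating the quadratic forms of the two models at $x$ gives
\begin{align*}
 \E\lambda_1(W_k)&\geq2\sqrt{k-h}\,\cos\tfrac{\pi}{h+1}\geq2\sqrt k-12,\\
 \E\|G_{l,k}\|&\geq\sqrt{l-h}+\sqrt{k-h}\,\cos\tfrac{\pi}{h+1}\geq\sqrt l+\sqrt k-7.\qedhere
\end{align*}
\end{proof}

Finally, we need edge universality under the optimal tail condition.

\begin{theorem}[Lee--Yin~\cite{LY}]\label{thm:ly}
Let $A_k$ be a $k\times k$ Wigner matrix whose entry law satisfies~\eqref{eq:tail}.
For each fixed $j$, the variable $k^{1/6}\bigl(\lambda_j(A_k)-2\sqrt k\bigr)$ converges in distribution, with the same limit as for GOE matrices.
In particular, $\lambda_j(A_k)-2\sqrt k\to0$ in probability.
\end{theorem}

\section{Quadratic forms on orthants}\label{sec:orthant}

For a semialgebraic set $U$, let $b(U)$ be its number of connected components, which is finite.
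Let $e(U)$ be $1$ if $U$ is non-empty and $0$ otherwise.
These two quantities satisfy opposite inequalities when an open set is cut by a hyperplane.
The first inequality below is the induction step in Pajor's form of the Sauer--Shelah lemma~\cite{Pajor}.
The second is the cutting argument behind Warren's bound on sign patterns~\cite{Warren}.

\begin{lemma}\label{lem:cut}
Let $U$ be an open semialgebraic subset of a Euclidean space, and let $\ell$ be a non-zero linear functional on that space.
Let $U_+,U_-,U_0$ be the parts of $U$ on which $\ell$ is positive, negative and zero.
Then
\[
 e(U_+)+e(U_-)\geq e(U)+e(U_0)\qquad\text{and}\qquad b(U_+)+b(U_-)\leq b(U)+b(U_0).
\]
\end{lemma}
\begin{proof}
If $U$ is non-empty, then so is one of $U_+,U_-$, because $U$ is open.
If $U_0$ is non-empty, then both are.
This proves the first inequality.

For $z\in U_0$, take a ball centered at $z$ and contained in $U$.
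Its two open halves select one component of $U_+$ and one of $U_-$.
This selection is locally constant in $z$, so it is constant on each component of $U_0$.
Form a bipartite multigraph whose vertices are the components of $U_+$ and $U_-$.
Each component of $U_0$ is an edge, joining the two vertices that it selects.

For a component of this multigraph, the union of the sets represented by its vertices and edges is open and non-empty.
These unions partition $U$, so the multigraph has at most $b(U)$ components.
In any multigraph, the number of vertices is at most the number of edges plus the number of components.
This is the second inequality.
\end{proof}

Write $\R^S$ for the coordinate subspace indexed by $S\subseteq[n]$.

\begin{lemma}\label{lem:iterate}
If $U\subseteq\R^n$ is open and semialgebraic, then
\[
 \sum_{S\subseteq[n]}e(U\cap\R^S)\ \leq\ \sum_Oe(U\cap O)\ \leq\ \sum_Ob(U\cap O)\ \leq\ \sum_{S\subseteq[n]}b(U\cap\R^S),
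\]
where $O$ ranges over the open orthants.
\end{lemma}
\begin{proof}
For $\sigma\in\{+,-,0,*\}^n$, let $U_\sigma$ consist of those $x\in U$ for which $x_i$ has sign $\sigma_i$ whenever $\sigma_i\neq*$.
This set is open in the subspace defined by the zeros of $\sigma$.
For $0\leq j\leq n$, put $\Sigma_j=\{+,-\}^j\times\{0,*\}^{n-j}$.

Apply Lemma~\ref{lem:cut}, with $\ell(x)=x_j$, to each $U_\sigma$ such that $\sigma\in\Sigma_{j-1}$ and $\sigma_j=*$.
Summing over these $\sigma$ yields
\[
 \sum_{\sigma\in\Sigma_j}e(U_\sigma)\geq\sum_{\sigma\in\Sigma_{j-1}}e(U_\sigma)
 \qquad\text{and}\qquad
 \sum_{\sigma\in\Sigma_j}b(U_\sigma)\leq\sum_{\sigma\in\Sigma_{j-1}}b(U_\sigma).
\]
Since $\Sigma_0$ indexes the coordinate subspaces and $\Sigma_n$ indexes the open orthants, the two outer inequalities follow.
The middle one holds because $e\leq b$.
\end{proof}

For a quadric, the two ends of this chain can be read off from eigenvalues.

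\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $U=\{x:\ip{x}{Ax}>t|x|^2\}$.
Since $U$ is open, a closed orthant $O$ satisfies $\lambda(A,O)>t$ exactly when its interior meets $U$.

Suppose that $A[S]$ has exactly $p$ eigenvalues greater than $t$.
After a linear change of coordinates,
\[
 U\cap\R^S=\{(y,z,w):|y|>|z|\},
\]
where $y\in\R^p$ and the coordinates $z$ and $w$ may be absent.
This set deformation retracts onto $\R^p\setminus\{0\}$.
Thus it has no components if $p=0$, two if $p=1$, and one if $p\geq2$.
Consequently,
\[
 \sum_Se(U\cap\R^S)=N_1\qquad\text{and}\qquad\sum_Sb(U\cap\R^S)=2N_1-N_2,
\]
and Lemma~\ref{lem:iterate} completes the proof.
\end{proof}

\begin{remark}
The upper bound is attained by $A=\operatorname{diag}(1,-1,\dots,-1)$ and $t=0$.
Here $N_1=2^{n-1}$, $N_2=0$, and all $2^n$ orthants are counted.
\end{remark}

In a random principal submatrix of a Wigner matrix, the gap between the two largest eigenvalues is much smaller than the fluctuation caused by the random size of the submatrix.
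The two bounds in Theorem~\ref{thm:count} therefore agree in the limit.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Since $\xi$ is symmetric, conjugating $A_n$ by a diagonal sign matrix preserves its distribution.
Hence $\lambda(A_n,O)$ is distributed as $\lambda^+(A_n)$ for every closed orthant $O$.
Let $S$ be a uniformly random subset of $[n]$, independent of $A_n$, and set
\[
 p_j(t)=\P\bigl(\lambda_j(A_n[S])>t\bigr).
\]
Taking expectations in Theorem~\ref{thm:count} and dividing by $2^n$, we obtain
\begin{equation}\label{eq:sandwich}
 p_1(t)\leq\P\bigl(\lambda^+(A_n)>t\bigr)\leq2p_1(t)-p_2(t).
\end{equation}

Assume~\eqref{eq:tail}.
Given $|S|=k$, the matrix $A_n[S]$ is distributed as $A_k$.
Since $|S|\to\infty$ in probability, Theorem~\ref{thm:ly} shows that
\[
 \lambda_j(A_n[S])-2\sqrt{|S|}\to0\qquad\text{in probability, for }j\in\{1,2\}.
\]
On the other hand, the central limit theorem for the binomial distribution gives
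\[
 2\sqrt{|S|}-\sqrt{2n}=\frac{4|S|-2n}{2\sqrt{|S|}+\sqrt{2n}}\ \longrightarrow\ Z\sim\mathcal N(0,1/2).
\]
Thus, for each $y\in\R$, both $p_1(\sqrt{2n}+y)$ and $p_2(\sqrt{2n}+y)$ tend to $\P(Z>y)$.
By~\eqref{eq:sandwich}, so does $\P\bigl(\lambda^+(A_n)>\sqrt{2n}+y\bigr)$.
\medskip

Now suppose that~\eqref{eq:tail} fails, and fix $M>0$.
By symmetry, there are $c>0$ and arbitrarily large $s$ with $\P(\xi\geq s)\geq cs^{-4}$.
For such an $s$, let $n=\lfloor s^2/(M+1)^2\rfloor$, and write $a_{ij}$ for the entries of $A_n$.
Then $\binom n2\P(\xi\geq s)$ is bounded away from zero.
So, with probability bounded away from zero, some $i<j$ has $a_{ij}\geq s\geq(M+1)\sqrt n$.

The diagonal entries have finite variance, so $\max_i|a_{ii}|/\sqrt n\to0$ in probability.
Evaluating the form at $(e_i+e_j)/\sqrt2$ gives
\[
 \lambda^+(A_n)\geq a_{ij}+\tfrac12(a_{ii}+a_{jj}),
\]
and the second assertion follows.
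\end{proof}

\section{Quadratic forms on general cones}\label{sec:cones}

The preceding argument uses the fact that congruent copies of the orthant tile space.
For a general cone, we instead count local maximizers face by face.
The first step is the usual pair of optimality conditions; compare Seeger--Torki~\cite{ST}.

\begin{lemma}\label{lem:local}
Let $F$ be a face of a polyhedral cone $C$, let $L=\lin F$, and let $x\in\relint F$ be a unit vector.
Put $\theta=\ip{x}{Ax}$ and $r=Ax-\theta x$.
\begin{enumerate}
\item If $x$ is a local maximizer of $A$ on $C$, then $\theta=\lambda(A,L)$ and $r\in N_F$.
\item If $\theta=\lambda(A,L)$ and $r\in\relint N_F$, then $x$ is a local maximizer of $A$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $B=A-\theta I$ and $q(y)=\ip{y}{By}$.
By homogeneity, $x$ is a local maximizer if and only if $q\leq0$ on a neighborhood of $x$ in $C$.
Note that $q(x+z)=2\ip{r}{z}+q(z)$.

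Suppose that $x$ is a local maximizer.
We may take $z$ to be any small vector of $L$, so $r\in L^\perp$ and $q\leq0$ on $L$.
Hence $\theta=\lambda(A,L)$.
Taking $z$ to be a small positive multiple of a vector of $C$ shows that $r\in C^\circ$.

Conversely, assume the conditions in the second part.
Choose $\varepsilon>0$ such that $N_F$ contains the closed ball of radius $\varepsilon$ around $r$ in $L^\perp$.
Write $y\in C$ as $y=a+z$, with $a\in L$ and $z\in L^\perp$.
If $z\neq0$, then $r+\varepsilon z/|z|\in C^\circ$.
Thus $\ip{r}{z}\leq-\varepsilon|z|$ in all cases.
Since $q(a)\leq0$,
\[
 q(y)=q(a)+2\ip{r}{z}+2\ip{z}{B(a-x)}+q(z)
 \leq|z|\bigl(-2\varepsilon+2\|B\|\,|a-x|+\|B\|\,|z|\bigr).
\]
This is non-positive when $y$ is close enough to $x$.
\end{proof}

We work with products of cones, so that quadratic forms and restricted norms can be treated together.
Fix a decomposition $\R^n=\R^{n_1}\times\dots\times\R^{n_p}$, and let
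\[
 \Gamma=\mathrm O(n_1)\times\dots\times\mathrm O(n_p).
\]
A random symmetric matrix $A$ is \emph{$\Gamma$-invariant} if $QAQ^T$ is distributed as $A$ for every $Q\in\Gamma$.

\begin{defn}
Let $C=C_1\times\dots\times C_p$, where $C_i\subseteq\R^{n_i}$ is a cone.
Choose independent variables $V_1,\dots,V_p$ with $\P(V_i=k)=v_k(C_i)$.
The \emph{random subspace associated with $C$} is
\[
 E_C=\R^{V_1}\times\dots\times\R^{V_p},
\]
where $\R^{V_i}$ is spanned by the first $V_i$ coordinate vectors of $\R^{n_i}$.
It is always taken to be independent of the matrix under consideration.
\end{defn}

The next result is the main one of this section.
Averaging over rotations of a face and of its normal space is a familiar device from the conic kinematic formula; see~\cite{ALMT,SW}.
Here we apply it to the top eigenvector of each face.

\begin{theorem}\label{thm:transfer}
Let $A$ be $\Gamma$-invariant, let $C=C_1\times\dots\times C_p\neq\{0\}$, and let $J\subseteq\R$ be a Borel set.
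\begin{enumerate}
\item If $C$ is polyhedral and the distribution of $A$ has a density, then
\[
 \E\,\#\bigl\{\text{local maximizers $x$ of $A$ on $C$}:\ip{x}{Ax}\in J\bigr\}=2\,\P\bigl(\lambda(A,E_C)\in J\bigr).
\]
\item Without either of these assumptions,
\[
 \P\bigl(\lambda(A,C)\in J\bigr)\leq2\,\P\bigl(\lambda(A,E_C)\in J\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, fix a non-zero face $F=F_1\times\dots\times F_p$ of $C$.
Let $L_i=\lin F_i$, and let $L_i'$ be its orthogonal complement in $\R^{n_i}$.
Then $L=\lin F$ is the product of the $L_i$, and $N_F$ is the product of the cones $N_{F_i}\subseteq L_i'$.

Let $\theta=\lambda(A,L)$.
When this eigenvalue of the compression to $L$ is simple, choose $u\in L$ uniformly from its two unit eigenvectors, and put $r=Au-\theta u\in L^\perp$.
Write $u_i\in L_i$ and $r_i\in L_i'$ for the components of these vectors.
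We claim that, almost surely,
\begin{itemize}
\item the eigenvalue $\theta$ is simple,
\item $u_i\neq0$ whenever $L_i\neq\{0\}$, and
\item $r_i\neq0$ whenever $L_i'\neq\{0\}$.
\end{itemize}
For a GOE matrix this is clear: the compression is again GOE, $u$ is uniform on the sphere of $L$, and $r$ is a standard Gaussian vector in $L^\perp$.
The GOE density is positive everywhere, so the exceptional matrices form a Lebesgue null set.
The claim therefore holds for $A$ as well.

The group $\prod_i\bigl(\mathrm O(L_i)\times\mathrm O(L_i')\bigr)$ is contained in $\Gamma$.
Conjugating $A$ by one of its elements $Q$ sends $(\theta,u,r)$ to $(\theta,Qu,Qr)$.
Averaging over a Haar-distributed $Q$, we see that the directions of the non-zero vectors among the $u_i$ and $r_i$ are uniform, mutually independent, and independent of $\theta$.
In particular, $u$ and $r$ almost surely avoid the relative boundaries of $F$ and $N_F$.

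By Lemma~\ref{lem:local}, the only possible local maximizers in $\relint F$ are $u$ and $-u$.
The same lemma shows that the expected number of them with value in $J$ is
\[
 2\,\P(\theta\in J,\ u\in F,\ r\in N_F)=2\,\P\bigl(\lambda(A,L)\in J\bigr)\prod_{i=1}^p\beta(F_i)\gamma(F_i).
\]
If $k_i=\dim F_i$, then some element of $\Gamma$ carries $L$ to $\R^{k_1}\times\dots\times\R^{k_p}$.
Each unit vector of $C$ lies in the relative interior of exactly one face, so summing over the non-zero faces gives
\[
 2\sum_{k_1,\dots,k_p}\P\bigl(\lambda(A,\R^{k_1}\times\dots\times\R^{k_p})\in J\bigr)\prod_{i=1}^pv_{k_i}(C_i).
\]
The term with all $k_i=0$ may be included because $-\infty\notin J$.
This proves the first part.
\medskip

For the second part, it suffices to prove that
\begin{equation}\label{eq:test}
 \E\,\varphi\bigl(\lambda(A,C)\bigr)\leq2\,\E\,\varphi\bigl(\lambda(A,E_C)\bigr)
\end{equation}
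for every continuous, compactly supported $\varphi\colon\R\to[0,\infty)$, where we set $\varphi(-\infty)=0$.
Under the assumptions of the first part this is immediate, since a global maximizer is a local one.

To remove the assumption on $A$, apply~\eqref{eq:test} to $A+\varepsilon W$, where $W$ is an independent GOE matrix.
This matrix is $\Gamma$-invariant and has a density.
On each non-zero cone, $\lambda$ is continuous in the matrix.
We may thus let $\varepsilon\to0$ by bounded convergence.

To remove the assumption on $C$, choose a dense sequence of unit vectors in each non-zero $C_i$.
Let $C_i^{(h)}$ be the cone generated by its first $h$ terms, and leave the zero factors unchanged.
As $h\to\infty$, the spherical sections of $C_i^{(h)}$ converge to that of $C_i$ in Hausdorff distance.
Hence $\lambda(A,\prod_iC_i^{(h)})\to\lambda(A,C)$, and the intrinsic volumes converge by Proposition~\ref{prop:volumes}.
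Both sides of~\eqref{eq:test} therefore pass to the limit.
\end{proof}

Since Theorem~\ref{thm:transfer} compares measures on $\R$, it may be integrated against any non-negative Borel function.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Write $\delta=\delta(C)$ and $\delta'=\delta(D)$.
Let $V$ and $V'$ be independent, with distributions given by the intrinsic volumes of $C$ and $D$.

First take $p=1$ and $A=W$.
Given $V=k\geq1$, the variable $\lambda(W,E_C)$ is the largest eigenvalue of a $k\times k$ GOE matrix.
By Proposition~\ref{prop:edge} and~\eqref{eq:root},
\[
 \E\Bigl[\bigl(\lambda(W,E_C)-2\sqrt\delta\bigr)^2;\ V\geq1\Bigr]
 \leq2K_0+8\,\E\bigl(\sqrt V-\sqrt\delta\bigr)^2\leq2K_0+16.
\]
Integrating the function $t\mapsto(t-2\sqrt\delta)^2$ in the two parts of Theorem~\ref{thm:transfer} gives the first two second-moment bounds, with constant $4K_0+32$.
For polyhedral $C$, taking $J=\R$ also gives
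\[
 \E|\mathcal M|=2\bigl(1-v_0(C)\bigr)\leq2.
\]

For the third assertion, take $p=2$ and
\[
 A=\begin{pmatrix}0&G^T\\G&0\end{pmatrix}.
\]
This matrix is invariant under $\mathrm O(n)\times\mathrm O(m)$.
Its quadratic form is $2\ip{y}{Gx}$, and $2|x||y|$ ranges over $[0,1]$ when $|x|^2+|y|^2=1$.
Therefore $\lambda(A,C\times D)=\|G\|_{C,D}$; call this value $X$.

The variable $\lambda(A,E_{C\times D})$ can be positive only if $V,V'\geq1$.
In that case it is the norm of a $V'\times V$ Gaussian matrix.
Applying Theorem~\ref{thm:transfer} on $(0,\infty)$, followed by Proposition~\ref{prop:edge} and~\eqref{eq:root}, we find that
\[
 \E\Bigl[\bigl(X-\sqrt\delta-\sqrt{\delta'}\bigr)^2;\ X>0\Bigr]\leq2\cdot3\,(K_0+2+2).
\]

Finally, fix a unit vector $x_0\in C$.
If $X=0$, then the standard Gaussian vector $Gx_0$ lies in $D^\circ$, so $\P(X=0)\leq v_0(D)$.
Exchanging the two cones gives $\P(X=0)\leq v_0(C)$.
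By~\eqref{eq:root}, the event $X=0$ therefore contributes at most
\[
 \bigl(\sqrt\delta+\sqrt{\delta'}\bigr)^2\cdot\frac{2}{\max\{\delta,\delta'\}}\leq8.
\]
Thus $K=6K_0+32$ suffices for all three assertions.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:gauss} locates $\lambda(W,C)$ within a bounded window for every cone, but we have found the distribution within that window only for the orthant.
There it is governed by the random dimension $V$.
We expect the same in general.

\begin{conj}\label{conj:law}
Let $C_j$ be cones with $\delta(C_j)\to\infty$, let $W_j$ be GOE matrices of the corresponding sizes, and let $V_j$ have distribution $\bigl(v_k(C_j)\bigr)_k$.
Then the L\'evy distance between the distributions of $\lambda(W_j,C_j)$ and $2\sqrt{V_j}$ tends to zero.
\end{conj}

A natural route to Conjecture~\ref{conj:law} is to extend the lower bound in~\eqref{eq:sandwich}.
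For orthants, that bound did not use the quadratic form at all.

\begin{question}
Let $C$ be a cone, let $U$ be an open subset of the unit sphere, and let $Q$ be a Haar-distributed orthogonal matrix independent of $E_C$, with $p=1$.
Is it true that
\[
 \P(U\cap QC\neq\emptyset)\geq\P(U\cap QE_C\neq\emptyset)\,?
\]
\end{question}

Lastly, the symmetry of the entry law is essential to our proof of Theorem~\ref{thm:clt}, since it makes all orthants equivalent.

\begin{question}
Suppose that $\xi$ satisfies~\eqref{eq:tail} but is not symmetric.
Does $\lambda^+(A_n)-\sqrt{2n}$ still have a Gaussian limit, and does its mean depend on $\E\xi^3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL}
D.~Amelunxen and M.~Lotz.
Gordon's inequality and condition numbers in conic optimization.
arXiv:1408.3016, 2014.

\bibitem{ALMT}
D.~Amelunxen, M.~Lotz, M.~B. McCoy and J.~A. Tropp.
Living on the edge: phase transitions in convex programs with random data.
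\emph{Inf. Inference}, 3:224--294, 2014.

\bibitem{DS}
K.~R. Davidson and S.~J. Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, pages 317--366. North-Holland, 2001.

\bibitem{DMR}
Y.~Deshpande, A.~Montanari and E.~Richard.
Cone-constrained principal component analysis.
In \emph{Advances in Neural Information Processing Systems 27}, 2014.

\bibitem{DE}
I.~Dumitriu and A.~Edelman.
Matrix models for beta ensembles.
\emph{J. Math. Phys.}, 43:5830--5847, 2002.

\bibitem{LY}
J.~O. Lee and J.~Yin.
A necessary and sufficient condition for edge universality of Wigner matrices.
\emph{Duke Math. J.}, 163:117--173, 2014.

\bibitem{MT}
M.~B. McCoy and J.~A. Tropp.
From Steiner formulas for cones to concentration of intrinsic volumes.
\emph{Discrete Comput. Geom.}, 51:926--963, 2014.

\bibitem{MR}
A.~Montanari and E.~Richard.
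Non-negative principal component analysis: message passing algorithms and sharp asymptotics.
\emph{IEEE Trans. Inform. Theory}, 62:1458--1484, 2016.

\bibitem{MK}
K.~G. Murty and S.~N. Kabadi.
Some NP-complete problems in quadratic and nonlinear programming.
\emph{Math. Programming}, 39:117--129, 1987.

\bibitem{OT}
S.~Oymak and J.~A. Tropp.
Universality laws for randomized dimension reduction, with applications.
\emph{Inf. Inference}, 7:337--446, 2018.

\bibitem{Pajor}
A.~Pajor.
\emph{Sous-espaces $\ell_1^n$ des espaces de Banach}.
Hermann, 1985.

\bibitem{SW}
R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}.
Springer, 2008.

\bibitem{ST}
A.~Seeger and M.~Torki.
Local minima of quadratic forms on convex cones.
\emph{J. Global Optim.}, 44:1--28, 2009.

\bibitem{Stojnic}
M.~Stojnic.
Regularly random duality.
arXiv:1303.7295, 2013.

\bibitem{TOH}
C.~Thrampoulidis, S.~Oymak and B.~Hassibi.
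Regularized linear regression: a precise analysis of the estimation error.
In \emph{Proceedings of the 28th Conference on Learning Theory}, pages 1683--1709, 2015.

\bibitem{Warren}
H.~E. Warren.
Lower bounds for approximation by nonlinear manifolds.
\emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\bibitem{Wendel}
J.~G. Wendel.
A problem in geometric probability.
\emph{Math. Scand.}, 11:109--111, 1962.

\end{thebibliography}
\end{document}
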